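\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\usepackage{epigraph}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\LL}{\mathbb L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\discr}{discr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\id}{id}
\let\ge\geqslant
\let\le\leqslant

\begin{document}
\renewcommand{\arraystretch}{1.2}

\title[Chirality without Coxeter graphs]
{Chirality of Real Cubic Fourfolds without Coxeter Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.~Finashin and V.~Kharlamov determined which real non-singular cubic
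fourfolds can be deformed to their mirror images, and found that these
fourfolds form 93 pure deformation classes. We give a short proof of their
theorem. It starts from the same arithmetic criterion, but needs neither
Vinberg's algorithm nor any Coxeter graph. Counting mirrors modulo 2 reduces
all the chiral cases to one lattice, which is treated by a Euclidean
algorithm. All the achiral cases come from two constructions of involutions.
\end{abstract}

\maketitle

\setlength\epigraphwidth{.66\textwidth}
\epigraph{I call any geometrical figure, or group of points, chiral, and say
that it has chirality, if its image in a plane mirror, ideally realized,
cannot be brought to coincide with itself.}
{Lord Kelvin, \textit{The Molecular Tactics of a Crystal.}}

\section{Introduction}

\subsection{Chirality problem}
The connected components of the space of real non-singular cubics
$X\subset P^5$ are called \emph{pure deformation classes}. Allowing also real
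projective transformations, one gets \emph{coarse deformation classes}. Since
$PGL(6,\R)$ has two components, a coarse class consists either of one pure
class, or of two that are exchanged by a mirror reflection. The class and its
members are called \emph{achiral} in the first case and \emph{chiral} in the
second.

Both classifications are due to S.~Finashin and V.~Kharlamov. The coarse one
was obtained in \cite{deformation}. In \cite{chirality}, building on the work
of R.~Laza \cite{Laza} and E.~Looijenga \cite{Loo} on the period map, they
translated chirality into a property of a hyperbolic lattice and decided it
for 9 classes. The other 66 were settled in \cite{pure}.

The lattice in question, $\M_+^0(X)$, consists of the primitive classes in
$H^4(X;\Z)$ that are fixed by complex conjugation. Let $\rho$ be its rank and
$d$ the rank of the 2-primary part of its discriminant group. We call $X$
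\emph{even} if the discriminant quadratic form is integer-valued on this part,
and \emph{odd} otherwise. By \cite{deformation} (see also
\cite[Fig.~1]{topology}), a coarse class is determined by $\rho$, $d$, and the
parity, and there are 59 odd and 16 even classes. They are listed in
Table~\ref{classes}. (These papers use the anti-invariant lattice, which has
rank $22-\rho$ and the same $d$ and parity.)

\begin{table}[h]
\caption{The 75 coarse classes ($d$ varies in steps of 2)}\label{classes}
\resizebox{\textwidth}{!}{
\begin{tabular}{|ll|*{20}{c}|}
\hline
&$\rho$&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18&19&20&21\\
\hline
odd&$\min d$&2&1&2&1&2&3&4&3&2&1&2&1&2&3&4&3&2&1&2&1\\
&$\max d$&2&3&4&5&6&7&8&9&10&11&10&9&8&7&6&5&4&3&2&1\\
\hline
even&$\min d$&&&0&&&&2&&&&0&&&&2&&&&0&\\
&$\max d$&&&2&&&&8&&&&10&&&&4&&&&2&\\
\hline
\end{tabular}}
\end{table}

\subsection{Main result}
Our aim is a simpler proof of the main theorem of \cite{pure}. Let us call
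\emph{exceptional} the three classes with $(\rho,d)=(4,4),(5,5),(6,6)$ and
the even class with $(\rho,d)=(8,4)$.

\begin{theorem}[Finashin--Kharlamov]\label{main}
A coarse deformation class of real non-singular cubic fourfolds is chiral if
and only if it has $\rho+d\le12$ and is not exceptional. Consequently, 18 of
the 75 coarse classes are chiral, and there are 93 pure deformation classes.
\end{theorem}

\subsection{Overview}
The proof in \cite{pure}, the only one known to us, looks for symmetries of
fundamental polyhedra of reflection groups. It runs Vinberg's algorithm for
ten lattices, checks finiteness of volume for seven of the resulting
polyhedra, and imports further Coxeter graphs from \cite{chirality}. We keep
its two starting points, the coarse classification and the arithmetic
criterion (Theorem~\ref{criterion}). Beyond them we use only classical facts
about lattices. In particular, the 9 classes of \cite{chirality} are treated
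anew together with the rest.

To prove chirality, we replace the polyhedron by a character of the whole
automorphism group, which counts mirrors modulo 2. This character does not
change on passing to a suitable sublattice, and so all 18 chiral cases follow
from the single lattice $U+A_2+E_8$. To prove achirality, we produce
involutions that have a fixed point outside all mirrors. Such an involution
preserves a fundamental polyhedron, whatever its shape. Gluing with $E_6(2)$
gives 54 classes in this way, and one lattice of rank 4 gives the last three.

Several ingredients have precedents. Transferring chirality by adding or
removing a root lattice is an idea of \cite[Section~2.6]{pure};
Lemma~\ref{restriction} is our substitute for the lemmas proved there. The
character is a variant of the usual sign characters of Coxeter groups. The
reduction of height by means of a covering radius in Lemma~\ref{euclid} is
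the argument used by J.~H.~Conway \cite{Conway} for the Leech lattice.
Lemma~\ref{involution} extends the treatment of the rootless lattice
$U(2)+E_6(2)$ in \cite{pure}, and the systematic use of $E_6(2)$ is suggested
by the work of R.~Laza, G.~Pearlstein, and Z.~Zheng \cite{LPZ} (see
Section~\ref{eckardt}).

Section 2 collects the results that we quote. Section 3 deals with the chiral
classes and Section 4 with the achiral ones. Section 5 contains two comments
on the method.

\section{Preliminaries}

\subsection{Notation}
The root lattices $A_n,D_n,E_n$ are positive definite, $U$ is the even
unimodular hyperbolic plane, and $\la n\ra$ is spanned by a vector of square
$n$. Orthogonal sums are written additively, and $S(2)$ is the lattice $S$
with its form doubled. For a non-degenerate even lattice $S$, the group
$\discr S=S^*/S$ carries the forms $q(x)=x^2\in\Q/2\Z$ and
$b(x,y)=xy\in\Q/\Z$. Its $p$-primary part is $\discr_pS$. A finite quadratic
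form is \emph{2-elementary} if its group is $(\Z/2)^a$. Such a form has
\emph{rank} $a$, and is \emph{even} if $q$ takes values in $\Z/2\Z$, and
\emph{odd} otherwise.

\subsection{Classical facts}\label{facts}
We use the following four results.

\begin{enumerate}
\item[(A)] The Brown invariant $\Br\in\Z/8$ of non-degenerate finite quadratic
forms is additive, and $\Br(\discr S)$ is the signature
$\sigma_+(S)-\sigma_-(S)$ modulo 8. A non-degenerate 2-elementary form is
determined by its rank, parity, and Brown invariant. (See \cite{Nikulin}, or
the summary in \cite{Degtyarev}.)

\item[(B)] Let $S,T$ be non-degenerate even lattices, and let
$\Gamma\subset\discr S+\discr T$ be the graph of an isomorphism, changing the
sign of $q$, between subgroups of $\discr S$ and $\discr T$. The preimage of
$\Gamma$ in $S^*+T^*$ is an even lattice with discriminant form
$\Gamma^\perp/\Gamma$, in which $S$ and $T$ are primitive. An automorphism of
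$S+T$ extends to it if it preserves $\Gamma$
\cite[Sections~1.4, 1.5]{Nikulin}. We say that this lattice is \emph{glued}
from $S$ and $T$.

\item[(C)] The genus of an even lattice is determined by its inertia indices
and its discriminant form \cite[Corollary~1.9.4]{Nikulin}. If the genus of an
indefinite lattice of rank $n\ge3$ and determinant $D$ has more than one class,
then $4^{[n/2]}D$ is divisible by $k^{n(n-1)/2}$ for some non-square natural
number $k\equiv0,1\pmod 4$ \cite[Ch.~15, Theorem~21]{CS}.

\item[(D)] The squared covering radii of $A_2$ and $E_8$ are $\frac23$ and
$1$. The group $\Aut(E_8)$ is generated by the reflections in vectors of square
2, and $\Aut(A_2)$ by those in vectors of square 2 and 6 \cite[Ch.~4]{CS}.
\end{enumerate}

\subsection{Admissible lattices}
We call an even lattice $\LL$ \emph{admissible} if its inertia indices are
$(\rho-1,1)$ with $\rho\ge2$, and $\discr\LL$ is the sum of a 2-elementary form
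and the form $\discr A_2$. The latter is $\Z/3$ with $q=\frac23$ on the
generators. The \emph{invariants} of $\LL$ are $\rho$, the rank $d$ of
$\discr_2\LL$, and the parity of $\discr_2\LL$. By (A),
\begin{equation}\label{brown}
\Br(\discr_2\LL)=\rho-4 \bmod 8.
\end{equation}

The lattice $\M_+^0(X)$ is admissible. Indeed, it has one negative square
\cite{chirality} and lies in the primitive cohomology lattice
$\M^0\cong A_2+2U+2E_8$. The eigenlattices $\M_\pm$ of conjugation in the
unimodular lattice $H^4(X;\Z)$ have discriminant groups annihilated by 2.
Finally, $\M_+=\M_+^0+\la3\ra$ over the 2-adic integers, and
$\M^0=\M_+^0+\M_-$ over $\Z[\frac12]$.

\begin{lemma}\label{unique}
An admissible lattice of rank $\rho\ge3$ is determined up to isomorphism by its
invariants.
\end{lemma}

\begin{proof}
By \eqref{brown}, (A), and (C), the invariants determine the genus. Since
$|D|=3\cdot2^d$, a number $k$ as in (C) would be a power of 2, so $k\ge8$. This
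would give $\frac32\rho(\rho-1)\le\rho+d\le2\rho$, which is false for $\rho\ge3$.
\end{proof}

\subsection{Arithmetic criterion of chirality}
Let $\LL$ be admissible. A \emph{2-root} is a vector $v\in\LL$ with $v^2=2$.
A \emph{6-root} is a vector $v\in\LL$ with $v^2=6$ and $v\LL\subset3\Z$. For a
root of either kind, the reflection $R_v(x)=x-2\frac{xv}{v^2}v$ preserves $\LL$.

Choose a component $C$ of the cone $\{x\in\LL\otimes\R\mid x^2<0\}$ and let
$\Aut^+(\LL)$ be the group of automorphisms preserving $C$. It contains all
the $R_v$. The hyperplanes $v^\perp$ are called \emph{2-mirrors} and
\emph{6-mirrors}, according to the kind of the root $v$. No mirror is of both
kinds, because 3 is not a rational square. The mirrors form a locally finite
arrangement in $C$, and the components of its complement are the \emph{cells}.
An automorphism $g$ acts on $\discr_3\LL=\Z/3$ as multiplication by a sign,
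which we denote by $\delta(g)$.

We call $\LL$ \emph{achiral} if some $g\in\Aut^+(\LL)$ with $\delta(g)=-1$
preserves some cell, and \emph{chiral} otherwise. The following is
\cite[Theorem~4.4.1]{chirality}, in the form recalled in
\cite[Section~2.3]{pure}.

\begin{theorem}\label{criterion}
A real non-singular cubic fourfold $X$ is chiral if and only if the lattice
$\M^0_+(X)$ is chiral. \qed
\end{theorem}

\section{Chiral Cases}

\subsection{Counting mirrors modulo 2}
Let $\LL$ be admissible. For points $p,p'\in C$ lying on no 6-mirror, let
$\nu(p,p')$ be the number of 6-mirrors that separate them. It is finite and
$\Aut^+(\LL)$-invariant, and $\nu(p,p')+\nu(p',p'')\equiv\nu(p,p'')\pmod2$.
Therefore
\[
\chi(g)=(-1)^{\nu(p,gp)}
\]
does not depend on $p$ and defines a homomorphism
$\chi:\Aut^+(\LL)\to\{\pm1\}$. If $g$ preserves a cell, then $\chi(g)=1$, as
one sees by taking $p$ in that cell. Hence
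\begin{equation}\label{sufficient}
\text{\emph{if $\chi=\delta$ on $\Aut^+(\LL)$, then $\LL$ is chiral.}}
\end{equation}

\begin{lemma}\label{restriction}
Let $\LL\subset\LL'$ be admissible lattices, with $\LL$ primitive in $\LL'$.
Put $K=\LL^\perp$ and assume that $2\LL'\subset\LL+K$. If $g\in\Aut^+(\LL)$
extends to an automorphism $g'$ of $\LL'$, then $\delta(g')=\delta(g)$ and
$\chi(g')=\chi(g)$.
\end{lemma}

\begin{proof}
We choose the cones so that $C\subset C'$; clearly, $g'$ preserves $C'$. The
index of $\LL+K$ in $\LL'$ is a power of 2, so
$\discr_3\LL'=\discr_3\LL+\discr_3K$. Thus $\discr_3K=0$ and
$\delta(g')=\delta(g)$. No 6-root $v$ of $\LL'$ lies in $K$, for otherwise
$v/3$ would be an element of order 3 in $\discr K$. Also, since
$2\LL'\subset\LL+K$, a vector of $\LL$ is a 6-root of $\LL$ if and only if it
is a 6-root of $\LL'$.

As no 6-mirror of $\LL'$ contains $\LL$, we can pick $p\in C$ lying on none of
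them. Consider the involution $\tau$ equal to $\id$ on $\LL$ and $-\id$ on $K$.
It preserves $\LL'$: if $x\in\LL'$ and $2x=l+k$ with $l\in\LL$, $k\in K$, then
$\tau x=x-k$. Since $\tau$ fixes $p$ and $gp$, it permutes the 6-mirrors of
$\LL'$ that separate these points. Their number is therefore congruent modulo 2
to the number of $\tau$-invariant ones among them. A 6-mirror $v^\perp$ is
invariant if and only if $\tau v=\pm v$, which means $v\in\LL$, since
$v\notin K$. So the invariant ones correspond bijectively to the 6-mirrors of
$\LL$ separating $p$ from $gp$, and $\chi(g')=\chi(g)$.
\end{proof}

\subsection{The lattice $U+A_2+E_8$}

\begin{lemma}\label{euclid}
For $\LL=U+A_2+E_8$, the group $\Aut^+(\LL)$ is generated by the reflections in
2-roots and 6-roots.
\end{lemma}

\begin{proof}
Put $S=A_2+E_8$ and take a basis $e,f$ of $U$ with $e^2=f^2=0$, $ef=-1$, and
$e+f\in C$. Given $g\in\Aut^+(\LL)$, we reduce it to the identity by composing
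it with reflections.

Write $ge=me+nf+k$ with $k\in S$. This is a primitive isotropic vector in the
closure of $C$. So $k^2=2mn$, the \emph{height} $n$ is non-negative, and $n=0$
only if $ge=e$. Suppose that $n>0$. By (D), there is $\lambda\in S$ with
$(k/n-\lambda)^2\le\frac23+1<2$. The vector
$v=(\frac12\lambda^2-1)e+f+\lambda$ is a 2-root, and the height of $R_v(ge)$ is
\[
n-(ge)v=m+\tfrac n2\lambda^2-k\lambda=\tfrac n2\,(k/n-\lambda)^2<n .
\]
Repeating this step, we arrive at $ge=e$.

Now $gf=m'e+f+k'$ with $k'\in S$. For a 2-root $a\in S$, the product
$R_{a+e}R_a$ fixes $e$ and adds $a$ to the $S$-component of every vector of
height 1. As $S$ is spanned by 2-roots, we can achieve $k'=0$, and then $gf=f$
because $gf$ is isotropic. Thus $g\in\Aut(S)=\Aut(A_2)\times\Aut(E_8)$. The
vectors of square 6 in $A_2$ are 6-roots of $\LL$, so (D) completes the proof.
\end{proof}

\begin{cor}\label{base}
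For $\LL=U+A_2+E_8$ we have $\chi=\delta$.
\end{cor}

\begin{proof}
It is enough to compare the two characters on a reflection $R_v$. Take $p$
close to a point of $v^\perp\cap C$ that lies on no other mirror. Then
$v^\perp$ is the only mirror separating $p$ from $R_vp$, so $\chi(R_v)$ is $1$
for a 2-root and $-1$ for a 6-root. For a 2-root, $R_v$ acts trivially on
$\discr\LL$. For a 6-root, it negates the generator $v/3$ of $\discr_3\LL$.
\end{proof}

\subsection{Chirality via embedding}

\begin{proposition}\label{line}
Let $\LL$ be an admissible lattice with $\rho+d=12$ and $d\le5$, and let
$\discr_2\LL$ be odd or trivial. Then $\chi=\delta$ on $\Aut^+(\LL)$.
\end{proposition}

\begin{proof}
Put $K=dA_1$. By \eqref{brown}, $\Br(\discr_2\LL)=-d$, and so (A) gives an
isomorphism $\discr_2\LL\to\discr K$ that changes the sign of $q$. Gluing along
its graph, we get an admissible lattice $\LL'$ of rank 12 with
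$\discr_2\LL'=0$ and $2\LL'\subset\LL+K$. By Lemma~\ref{unique},
$\LL'\cong U+A_2+E_8$. In view of Lemma~\ref{restriction} and
Corollary~\ref{base}, it remains to extend every $g\in\Aut^+(\LL)$ to $\LL'$.
By (B), this is possible if every isometry of $\discr K$ is induced by an
automorphism of $K$.

Let $\alpha_1,\dots,\alpha_d$ be the standard generators of $\discr K$. A sum
of $j$ distinct generators has $q=j/2\bmod2$. So the elements with $q=\frac12$
are the $\alpha_i$ and, if $d=5$, the sum $w=\alpha_1+\dots+\alpha_5$. Every
isometry fixes $w$, which is the only element such that $b(w,x)=b(x,x)$ for all
$x$. Hence every isometry permutes the $\alpha_i$, and is induced by a
permutation of the summands of $K$.
\end{proof}

\begin{theorem}\label{main-chiral}
All non-exceptional classes with $\rho+d\le12$ are chiral.
\end{theorem}

\begin{proof}
Let $\LL=\M_+^0(X)$ for a cubic $X$ of such a class. We choose a positive
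definite lattice $K$ so that $\LL+K$ satisfies the hypotheses of
Proposition~\ref{line}.

If $\rho>d$, take $K=tA_1$ with $t=\frac12(12-\rho-d)$. Then $\discr_2(\LL+K)$
has rank $6-\frac12(\rho-d)\le5$, and it is odd if $t>0$. If $t=0$, it is odd
or trivial, since the only even classes with $\rho+d=12$ in
Table~\ref{classes} are $(12,0)$ and the exceptional $(8,4)$. If $\rho=d$, then
$\rho$ is 2 or 3, and we take $K=D_4+(3-\rho)A_1$. Then $\LL+K$ has invariants
$(7,5,\text{odd})$.

Each $g\in\Aut^+(\LL)$ extends to $\LL+K$ by the identity on $K$. So
$\chi(g)=\delta(g)$ by Lemma~\ref{restriction} and Proposition~\ref{line}. Now
apply \eqref{sufficient} and Theorem~\ref{criterion}.
\end{proof}

\section{Achiral Cases and Proof of Theorem \ref{main}}

\subsection{Involutions that preserve a cell}
All the remaining classes have $\rho\ge4$. By Lemma~\ref{unique} and
Theorem~\ref{criterion}, it suffices to construct for each of them some achiral
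admissible lattice with the same invariants.

\begin{lemma}\label{involution}
Let $g$ be an involution of an admissible lattice $\LL$ with $\delta(g)=-1$.
If the lattice $N=\{x\in\LL\mid gx=-x\}$ is positive definite and $x^2$ is
divisible by 4 for all $x\in N$, then $\LL$ is achiral.
\end{lemma}

\begin{proof}
The fixed subspace of $g$ in $\LL\otimes\R$ is the orthogonal complement of
$N$, so it meets $C$. It lies in no mirror, since $N$ has no vectors of square
2 or 6. By local finiteness of the mirrors, $g$ fixes a point of some cell, and
hence preserves this cell.
\end{proof}

\begin{proposition}\label{square}
The classes with $(\rho,d)=(4,4),(5,5),(6,6)$ are achiral.
\end{proposition}

\begin{proof}
Let $\LL$ have a basis $v_1,\dots,v_4$, indexed modulo 4, with
\[
v_i^2=2,\qquad v_iv_{i+1}=-2,\qquad v_iv_{i+2}=0.
\]
Its Gram matrix is twice an integer matrix with eigenvalues $-1,1,1,3$. So
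$\LL$ has inertia indices $(3,1)$ and discriminant group $(\Z/2)^4+\Z/3$. The
2-primary part is odd, since $(v_1/2)^2=\frac12$. The vector
$w=v_1-v_2+v_3-v_4$ has $wv_i=\pm6$ and $w^2=24$, so $w/3$ generates
$\discr_3\LL$ and $q(w/3)=\frac83\equiv\frac23\pmod 2$. Thus $\LL+tA_1$ is
admissible, with invariants $(4+t,4+t,\text{odd})$.

Let $g$ exchange $v_1$ with $v_2$ and $v_3$ with $v_4$, and act identically on
$tA_1$. It is an isometry and $gw=-w$, so $\delta(g)=-1$. The lattice $N$ has
the basis $v_1-v_2$, $v_3-v_4$ with Gram matrix
$\left(\begin{smallmatrix}8&4\\4&8\end{smallmatrix}\right)$. It remains to
apply Lemma~\ref{involution} for $t=0,1,2$.
\end{proof}

\subsection{Achirality via gluing}
The 3-primary part of $\discr E_6(2)$ is $E_6^*/E_6$ with
$q=2\cdot\frac43\equiv\frac23\pmod2$ on the generators, so it is isomorphic to
$\discr A_2$. The 2-primary part is the non-degenerate even form
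\[
V=E_6/2E_6,\qquad q(x)=\tfrac12x^2\bmod2,
\]
where $x^2$ is computed in $E_6$. By an \emph{embedding} into $V$ we mean an
injective homomorphism preserving $q$; the form on its source may be
degenerate.

\begin{proposition}\label{gluing}
Let $T$ be an even lattice with inertia indices $(r-1,1)$, $r\ge1$, whose
discriminant form is 2-elementary of rank $a$. Suppose that a subgroup of rank
$m$ in $\discr T$ embeds into $V$. Then for each $s=0,\dots,m$ there is an
achiral admissible lattice with $\rho=r+6$, $d=a+6-2s$, and the same parity as
$\discr T$.
\end{proposition}

\begin{proof}
Restrict the embedding to a subgroup of rank $s$ and let $\Gamma$ be its graph.
Since $q=-q$ on $V$, we can glue $T$ and $E_6(2)$ along $\Gamma$. The resulting
lattice $\LL$ is admissible, and $\discr_2\LL=\Gamma^\perp/\Gamma$, where
$\Gamma^\perp$ is taken in $\discr T+V$. This form has rank $a+6-2s$. Since $V$
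is non-degenerate and $\Gamma$ projects injectively to $V$, for each
$y\in\discr T$ there is $x\in V$ with $y+x\in\Gamma^\perp$. As
$q(y+x)\equiv q(y)\pmod\Z$, the forms $\discr_2\LL$ and $\discr T$ have the same
parity.

The involution $g$ equal to $\id$ on $T$ and $-\id$ on $E_6(2)$ acts trivially
on $\discr T+V$, so it extends to $\LL$. It has $\delta(g)=-1$, and
$N=E_6(2)$ because $E_6(2)$ is primitive in $\LL$. Hence
Lemma~\ref{involution} applies.
\end{proof}

\begin{table}[h]
\caption{Lattices to be glued with $E_6(2)$}\label{partners}
\resizebox{\textwidth}{!}{
\begin{tabular}{|llc|cccl|}
\hline
$T$&&$m$&$\rho$&$\min d$&$\max d$&parity\\
\hline
$\la-2\ra+tA_1$&$0\le t\le9$&$\min(t,6)$&$7+t$&$\max(14-\rho,\rho-12)$&$\rho$&odd\\
$U(2)+tD_4$&$t=0,1$&$2,4$&$8,12$&$4,2$&$8,10$&even\\
$U+2D_4+tA_1$&$0\le t\le4$&$4,4,5,6,6$&$16+t$&$2,3,2,1,2$&$10+t$&even iff $t=0$\\
$U+3D_4+tA_1$&$t=0,1$&$6$&$20+t$&$t$&$12+t$&even iff $t=0$\\
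\hline
\end{tabular}}
\end{table}

We apply this proposition to the lattices of Table~\ref{partners}, in which
entries separated by commas refer to successive values of $t$. The right half
of the table records the invariants obtained: $d$ runs from $a+6-2m$ to $a+6$
in steps of 2.

\begin{lemma}\label{embeddings}
For each $T$ in Table~\ref{partners}, some subgroup of $\discr T$ of the
indicated rank $m$ embeds into $V$.
\end{lemma}

\begin{proof}
In the first row $T=I_t(2)$, where $I_t$ has an orthogonal basis
$e_0,\dots,e_t$ with $e_0^2=-1$ and $e_i^2=1$ for $i>0$. Thus
$\discr T=I_t/2I_t$ with $q(x)=\frac12x^2$. Realize $E_6$, as usual, as the
orthogonal complement of $3e_0-e_1-\dots-e_6$ in $I_6$. For $m=\min(t,6)$, the
lattice $S=E_6\cap I_m$ has rank $m$ and is primitive both in $E_6$ and in
$I_t$. So $S/2S$ is a common subgroup of $V$ and $\discr T$, on which the two
forms agree.

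For the other rows, let $V_0$ be the group $(\Z/2)^2$ with $q=1$ on all
non-zero elements. Then $\discr D_4\cong V_0$. Since $E_6$ contains $3A_2$ with
odd index, $V\cong V_0+V_0+V_0$. This settles the fourth row.

If $x,y$ generate the first copy of $V_0$ and $z\ne0$ lies in the second, then
$q(x+z)=q(y+z)=0$ and $q(x+y)=1$. So $x+z$ and $y+z$ span a copy of
$\discr U(2)$ orthogonal to the third $V_0$, which settles the second row.

In the third row, map $\discr(2D_4)$ onto the first two copies of $V_0$. With
$\alpha_i$ the standard generators of $\discr(tA_1)$, embed into the third copy
the subgroup generated by $\alpha_1+\alpha_2$ if $t=2$, and by
$\alpha_1+\alpha_2$ and $\alpha_2+\alpha_3$ if $t\ge3$.
\end{proof}

\begin{theorem}\label{main-achiral}
All classes with $\rho+d\ge14$, and the even class with $(\rho,d)=(8,4)$, are
achiral.
\end{theorem}

\begin{proof}
Compare Tables~\ref{classes} and~\ref{partners}. The odd classes with
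$\rho\le16$ satisfy $\rho-12\le d\le\rho$, so the first row of
Table~\ref{partners} covers those of them that have $\rho+d\ge14$. The second
row covers the even classes with $\rho=8$, $d\ge4$ and with $\rho=12$, $d\ge2$.
The last two rows cover all even classes with $\rho\ge16$ and all odd classes
with $\rho\ge17$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Since $\rho+d$ is always even, the first assertion follows from
Theorem~\ref{main-chiral}, Proposition~\ref{square}, and
Theorem~\ref{main-achiral}. Table~\ref{classes} has 17 odd and 5 even classes
with $\rho+d\le12$, and four of them are exceptional. This leaves 18 chiral
classes, and gives $75+18=93$ pure classes. \qed

\section{Concluding Remarks}

\subsection{The border $\rho+d=12$}
The two halves of the proof meet this line for independent reasons. To obtain
$U+A_2+E_8$ by gluing $\LL$ with a definite lattice, we need that lattice to
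have rank $12-\rho$ and a discriminant group of rank $d$, which forces
$\rho+d\le12$. On the other side, the lattices of Proposition~\ref{gluing} have
$\rho+d=12+(r-s)+(a-s)\ge12$. Equality requires $r=a=s\le6$ and an even form
$\discr T$. Then $T$ is an even unimodular lattice with its form doubled, so
$T=U(2)$. This accounts for the exceptional class $(8,4)$.

\subsection{Origin of the lattice $E_6(2)$}\label{eckardt}
A non-singular cubic fourfold that is symmetric in a hyperplane has an Eckardt
point, and so contains a cone over a cubic surface. As shown in \cite{LPZ}, the
primitive cohomology of this surface gives rise to a copy of $E_6(2)$ in the
primitive cohomology of the fourfold, and this copy is an eigenlattice of the
symmetry. The involutions of Proposition~\ref{gluing} are modelled, up to sign,
on this geometric one. The proof itself does not depend on this interpretation.

\end{document}
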